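\documentclass[preprint,nofootinbib,amsmath,amssymb,prd]{revtex4-1}
\newcommand{\scri}{\mathcal{J}^+}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Boosted Kerr black holes in Bondi-Sachs coordinates:\\
the exact metric and the non-existence of an explicit form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give the exact Bondi-Sachs form of the Kerr metric for an arbitrary
boost and an arbitrary smooth supertranslation. It is regular on the axis,
and its expansion in the inverse areal radius converges. The solution is
parametric, and we prove that this cannot be avoided: in no Bondi frame can
the metric of a rotating black hole be written as a function of the areal
radius by means of elementary functions and finitely many quadratures. If
the radial coordinate is left free, an elementary form is still impossible.
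A form with quadratures then exists exactly for the unboosted frames whose
light rays all have vanishing Carter constant. These frames include
shear-free ones, and we give their metric explicitly.
\end{abstract}

\maketitle

\section{Introduction}

The remnant of a binary merger is a spinning black hole that recoils.
Waveforms, memory and charges are read off in a Bondi frame at future null
infinity $\scri$ \cite{Bondi,Sachs}. A frame adapted to the initial binary
differs from the rest frame of the remnant by a boost and a
supertranslation. One therefore needs the Kerr metric in an arbitrary Bondi
frame.

Soares proposed elementary line elements for this purpose \cite{Soares}.
Gallo and M\"adler \cite{GM} showed that they are the Kerr metric with
relabelled angles, that their retarded time is not a null coordinate, and
that the action of the boost on time and radius is missing. They also
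observed that no explicit closed form of the Kerr metric in a Bondi frame is
known, a problem restated in \cite{MG}. The boosted metrics constructed in
response are approximations near $\scri$ \cite{Reply,Aranha,Maier}. The
leading asymptotic data are known in every frame \cite{BT,COS}; see
\cite{Barnich} for the non-rotating case.

The exact constructions that we know of concern a hole at rest. Fletcher and
Lun \cite{FL} found a null form that is explicit up to one elliptic
integral, but it is irregular at the poles \cite{VB}. Pretorius and Israel
\cite{PI} obtained the regular axisymmetric light cones in terms of elliptic
integrals. Bishop and Venter \cite{VB} brought the resulting metric into
Bondi-Sachs form, and Arga\~naraz and Moreschi \cite{AM} built double null
coordinates on the centre-of-mass cuts. The series expansion in this frame
is due to Bai {\it et al.} \cite{Bai}, and current perturbation theory still
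works with a truncated series \cite{SPM}. It is remarked in \cite{PI,AM}
that these particular coordinates are not elementary. As far as we know, no
impossibility result has been proved, for this frame or any other.

We settle both questions left by \cite{GM}. Theorem~1 gives the properly
boosted and supertranslated metric exactly, including its areal radius.
Theorem~2 shows that an explicit Bondi-Sachs form does not exist, and
determines all frames in which another radial coordinate allows a formula
with quadratures. The construction uses Carter's separation \cite{Carter}
and the classical method of characteristics, as do \cite{PI,FNS}. The
impossibility proof uses the technique of Ax and Rosenlicht
\cite{Ax,Ros76}, applied to the two elliptic curves of a light ray.

\section{The boosted solution in a Bondi frame}

We describe the angles by a unit vector $n\in S^2\subset\mathbb{R}^3$, so
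that the axis needs no separate treatment. Let $x=n_3$, $\xi=e_3\times n$,
$\Sigma=r^2+a^2x^2$ and $\Delta=r^2-2mr+a^2$. In outgoing coordinates
$(w,r,n)$ the Kerr metric is\footnote{The parameter $a$ of \cite{GM} has the
opposite sign.}
\begin{equation}\label{kerr}
ds^2=\Sigma|dn|^2-2\vartheta\big(dr+a\ip{\xi}{dn}\big)
-\Big(1-\frac{2mr}{\Sigma}\Big)\vartheta^2,\qquad
\vartheta=dw-a\ip{\xi}{dn}.
\end{equation}
At $r=\infty$ we write $N$ for $n$, with polar angles $(\theta,\phi)$. The
round metric of this sphere is $\mathring q$ and its connection is $\nabla$.
The pair $(w,N)$ is a Bondi frame at rest. Up to a rotation, every other
Bondi frame \cite{Sachs} has a time $u$ and a unit sphere metric $q$ given
on $\scri$ by
\begin{equation}\label{frame}
w=F(u,N)=\kappa(N)\,u+f(N),\qquad \kappa=\gamma(1-v\cdot N),\qquad
q=\kappa^{-2}\mathring q .
\end{equation}
Here $|v|<1$, $\gamma=(1-|v|^2)^{-1/2}$, and $f$ is any smooth function. The
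polar angles of $q$ follow from $N$ by aberration. We let $x^A$ be these or
any other coordinates on the sphere.

Consider a covector $\ell=-dw+p\,dr+\ip{\eta}{dn}$, with $\eta$ tangent to
the sphere, and put
\begin{equation}
L=\ip{\eta}{\xi},\qquad K=|\eta-a\xi|^2,\qquad
Q=K-(a-L)^2,\qquad b=a^2-L^2-Q .
\end{equation}
With $P=r^2+a^2-aL$, the null condition is $\Delta p^2+2Pp+K=0$. The
quantities $L$ and $K$ are conserved along null geodesics, and $Q$ is
Carter's constant. The outgoing root is $p=-K/(P+\sqrt R)$, where
\begin{equation}\label{R}
R=P^2-K\Delta=r^4+br^2+2mKr-a^2Q .
\end{equation}
Let a dot denote $\Sigma$ times the affine derivative. Hamilton's equations
read
\begin{equation}\label{ham}
\begin{aligned}
\dot r&=\sqrt R,\qquad \dot w=aL-a^2(1-x^2)-(r^2+a^2)p,\\
\dot n&=\eta-a(1+p)\,\xi,\\
\dot\eta&=-|\eta|^2n+a^2x(e_3-xn)-a(1+p)\,e_3\times\eta .
\end{aligned}
\end{equation}
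In particular,
\begin{equation}\label{X}
\dot x^2=X(x)=-a^2x^4+bx^2+Q,\qquad \ddot x=\tfrac12\,dX/dx .
\end{equation}
In terms of $z=1/r$ the dot is $-z^2\sqrt R\,\partial_z$, with
$z^2\sqrt R=1+O(z^2)$ and $p=O(z^2)$. Hence the system is analytic at
$z=0$.

The hypersurface $u=\text{const}$ of a Bondi-Sachs chart is ruled by the
null geodesics normal to the cut $w=F(u,N)$. Their data at $z=0$ are
\begin{equation}\label{data}
w=F,\qquad n=N,\qquad \eta=\nabla F .
\end{equation}
The frame thus fixes $u$ and $x^A$ near $\scri$, and on each generator
\begin{equation}\label{LKQ}
L=\partial_\phi F,\qquad K=|\nabla F-a\xi|^2,\qquad
Q=|\nabla F|^2-L^2-a^2N_3^2 .
\end{equation}

The solution is known in closed form. Let
\begin{equation}\label{inv}
\tau=\int_r^\infty\frac{dr}{\sqrt R},\qquad
g_2=\frac{b^2}{12}-a^2Q,\qquad g_3=-\frac{a^2bQ}{6}-\frac{b^3}{216}.
\end{equation}
The last two are the invariants of the quartic $X$. Put
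$\eta_0=e_3\cdot\nabla F$ and
$\tilde\wp=\wp(\tau;g_2,g_3)-X_{,xx}(N_3)/24$. The Biermann-Weierstrass
formula \cite{WW,CHM} gives $x$, and a quadrature gives the azimuth
$\varphi$ of $n$:
\begin{equation}\label{closed}
\begin{aligned}
x&=N_3+\frac{2\eta_0\,\tilde\wp_{,\tau}+X_{,x}(N_3)\,\tilde\wp
-2a^2N_3\eta_0^2}{4\tilde\wp^2+a^2\eta_0^2},\\
\varphi&=\phi+\int_0^\tau\Big[a(1+p)-\frac{L}{1-x^2}\Big]d\tau .
\end{aligned}
\end{equation}
This determines $n(u,r,N)$, and $\eta$ follows from \eqref{ham}. We write
$D$ for the differential in $(u,x^A)$ at fixed $r$. We write $J$ for the
Jacobian of $N\mapsto n$ at fixed $(u,r)$, taken with respect to the round
area form $dS$.

\medskip\noindent{\bf Theorem 1.} {\it In the frame \eqref{frame} the areal
radius is
\begin{equation}\label{rho}
\rho=\kappa\,R^{1/4}J^{1/2},
\end{equation}
and the Bondi-Sachs form of the Kerr metric is
\begin{equation}\label{BS}
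ds^2=-2e^{2\beta}du\,(d\rho-D\rho)+G,\qquad
e^{2\beta}=\frac{\kappa\Sigma}{\sqrt R\;\partial_r\rho},
\end{equation}
where
\begin{equation}\label{G}
G=\Sigma|Dn|^2-2a\vartheta_0\ip{\xi}{Dn}
-\Big(1-\frac{2mr}{\Sigma}\Big)\vartheta_0^2,\qquad
\vartheta_0=\kappa\,du+\ip{\eta-a\xi}{Dn}.
\end{equation}
Let $B(u)=m+|a|+\max|\nabla F|+\max|\nabla\nabla F|$. There is a universal
constant $C$ such that $(u,\rho,N)$ are smooth one-to-one coordinates on
$\rho>C\kappa B(u)$, axis included. The expansion of \eqref{BS} in $1/\rho$
converges throughout this region.}
\medskip

To prove this, pull $\ell$ back to the space of the variables $(u,r,N)$. The
$r$-lines are characteristics of the null condition, so $\partial_r$
annihilates both $\ell$ and $d\ell$. Therefore $\ell$ does not depend on
$r$. Its value at $z=0$ follows from \eqref{data}, and we obtain
\begin{equation}\label{ell}
-dw+p\,dr+\ip{\eta}{dn}=-dF+\ip{\nabla F}{dN}=-\kappa\,du .
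\end{equation}
The vector dual to $\ell$ is $(\sqrt R/\Sigma)\,\partial_r$. Hence
$g_{rr}=g_{rA}=0$ and $g_{ur}=-\kappa\Sigma/\sqrt R$. The other components
follow from \eqref{kerr} with $dr=0$ and $dw=\kappa\,du+\ip{\eta}{Dn}$:
\begin{equation}\label{GBS}
ds^2=-\frac{2\kappa\Sigma}{\sqrt R}\,du\,dr+G .
\end{equation}
By \eqref{ell}, the volume form of \eqref{kerr} is
\[
\Sigma\,dw\wedge dr\wedge dS(n)=\kappa\Sigma J\,du\wedge dr\wedge dS(N).
\]
Since $\sqrt{-g}=|g_{ur}|\sqrt{\det g_{AB}}$, the spheres of constant $u$
and $r$ have the area element $\sqrt R\,J\,dS(N)$. Equating it to
$\rho^2\kappa^{-2}dS(N)$ gives \eqref{rho}. Substituting
$dr=(d\rho-D\rho)/\partial_r\rho$ in \eqref{GBS} gives \eqref{BS}.

Next we determine the domain. Let $Y=(m,a,\nabla F,\nabla\nabla F)$. The
system \eqref{ham} is invariant under a common rescaling of all lengths. It
follows that $n$, $z\eta$, $J$ and $\psi=(z^4R)^{-1/4}J^{-1/2}$ are fixed
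functions of $(N,zY)$. They are analytic near the compact set $zY=0$, on
which $n=N$ and $J=\psi=1$. So there is a universal $\epsilon>0$ such that
they are holomorphic in $z$ on the disc $|z|B<\epsilon$ and satisfy there
\[
|J-1|<\tfrac12,\qquad |\partial_z(z\psi)-1|<\tfrac12 .
\]
The map $z\mapsto\kappa/\rho=z\psi$ is then univalent, and its image
contains the disc of radius $\epsilon/(2B)$. The first derivatives of $n$
and $z\rho$ with respect to $u$ and $x^A$ are holomorphic on the same
$z$-disc. This proves convergence, with $C=2/\epsilon$.\footnote{Analyticity
at $\scri$ is a general property of stationary vacuum fields \cite{DS}. Here
$f$ need only be smooth. We have not computed $C$. The linear growth of the
bound with $|u|$ is already needed for $m=a=0$, where the cones have their
vertices at $r=\gamma|v||u|$.}

For real $r>B/\epsilon$ the map $N\mapsto n$ is a local diffeomorphism of
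$S^2$, and hence a diffeomorphism. Because $B$ is convex, the values of $u$
allowed at a given $r$ form an interval. On this interval $dw=\kappa\,du$ at
fixed $(r,n)$, so $w$ is strictly increasing. The coordinates are therefore
one-to-one.

It remains to check that the observer is inertial. From \eqref{ham},
\[
n=N-z(\nabla F-a\xi)+O(z^2),\qquad J=1-z\nabla^2F+O(z^2),\qquad
\rho=\kappa\big(r-\tfrac12\nabla^2F\big)+O(z).
\]
Thus $e^{2\beta}=1+O(z^2)$. In $g_{uA}=G_{uA}+e^{2\beta}\partial_A\rho$ the
terms $\mp r\,\partial_A\kappa$ cancel, leaving $g_{uA}=O(1)$. Moreover,
\begin{align}
g_{uu}&=|\nabla\kappa|^2-\kappa^2-\kappa\nabla^2\kappa+O(z)=-1+O(z),\\
g_{AB}&=\rho^2q_{AB}+\frac{\rho}{\kappa}
\big(\mathring q_{AB}\nabla^2f-2\nabla_A\nabla_Bf\big)+O(1).
\end{align}
We used $\nabla_A\nabla_B\kappa=(\gamma-\kappa)\mathring q_{AB}$ and
$|\nabla\kappa|^2=2\gamma\kappa-\kappa^2-1$. These are the Bondi-Sachs
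fall-off conditions, and Theorem~1 is proved.

The mass first enters $g_{uu}$ through the term $2m\kappa^3/\rho$, in
agreement with the known mass aspect of a moving source \cite{Bondi,COS}.
For $v=0$ and constant $f$ we recover the cones of \cite{PI}. For $f=0$, the
leading relations $w=\kappa u$ and $r=\rho/\kappa$ are the ones that
\cite{GM} found missing in \cite{Soares}.

\section{Obstructions to an explicit form}

Theorem~1 involves two inversions: $\wp$ inverts an elliptic integral, and
$r$ has to be recovered from $\rho$. We now ask whether inversions can be
avoided.

A function of $s$ is {\it Liouvillian} if it is obtained from $s$ and
complex constants by finitely many algebraic operations, exponentials and
indefinite integrals. It is {\it elementary} if the only integrals used are
logarithms. Elliptic integrals and polylogarithms, for example, are
Liouvillian.

Fix a Bondi frame, with $u$ in an open interval and $N$ ranging over the
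whole sphere. Let $s$ be any coordinate along the generators. We call the
chart $(u,s,x^A)$ Liouvillian (elementary) if, along almost every generator,
the metric components and their first and second partial derivatives are
Liouvillian (elementary) functions of $s$ on some interval. This covers
every finite formula built from the above operations, with arbitrary smooth
functions of $(u,x^A)$ as coefficients.

\medskip\noindent{\bf Theorem 2.} {\it Let $m>0$ and $a\neq0$. In every
Bondi frame the following holds.
\begin{enumerate}
\item[(i)] The chart is not Liouvillian if $s$ is the areal radius or an
affine parameter.
\item[(ii)] No choice of $s$ makes the chart elementary.
\item[(iii)] Some choice of $s$ makes the chart Liouvillian if and only if
$v=0$ and
\begin{equation}\label{exc}
(\partial_\theta f)^2+\cot^2\theta\,(\partial_\phi f)^2=a^2\cos^2\theta .
\end{equation}
In that case $s=r$ is such a choice.
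\end{enumerate}}

The proof starts from the curvature. Up to sign, the Kretschmann and
Chern-Pontryagin scalars are the real and imaginary parts of
$48m^2(r+iax)^{-6}$ \cite{Cherubini}. So $r$ and $x$ are algebraic functions
of the metric and its first two derivatives. In a Liouvillian (elementary)
chart, $r(s)$ and $x(s)$ are therefore Liouvillian (elementary) along almost
every generator. Let a prime denote $d/ds$. If $X$ is square-free, then $x$
is not constant by \eqref{X}, and
\begin{equation}\label{orbit}
\frac{r'}{\sqrt{R(r)}}=\frac{x'}{\sqrt{X(x)}}
\end{equation}
for a suitable branch of the root. We first study this equation on one
generator, and then let the generator vary.

\subsection{A single generator}

We work in an algebraic closure of the field of meromorphic germs at a
generic value of $s$. Its constants are $\CC$. Finitely many Liouvillian
functions lie in a tower $\CC=k_0\subset k_1\subset k_2\subset\cdots$ of
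differential fields. Here $k_j$ is the algebraic closure of $k_{j-1}(t_j)$,
$t_1=s$, and $t_j$ is transcendental over $k_{j-1}$, with $t_j'\in k_{j-1}$
or $t_j'/t_j\in k_{j-1}$. The following fact is standard \cite{Ax,Ros76},
and we include its short proof.

\medskip\noindent{\bf Lemma 1.} {\it Let $k\subset\tilde k$ be one step of
a tower, with generator $t$. Let $\zeta_i\in\tilde k$, and let $y_i$ be
algebraic over $\CC(\zeta_i)$. If $\sum y_i\zeta_i'\in k$, then, as
differentials over $k$, $\sum y_i\,d\zeta_i$ equals $c\,dt$ or $c\,dt/t$
with $c\in\CC$.}
\medskip

Let $\partial$ be the derivation over $k$ given by $d/dt$ if $t'\in k$, and
by $t\,d/dt$ otherwise. Its commutator with the prime vanishes on $k$ and on
$t$, hence on $\tilde k$. Since $y_i'\,\partial\zeta_i=\zeta_i'\,\partial
y_i$, we have $(\sum y_i\partial\zeta_i)'=\partial\sum y_i\zeta_i'=0$. Thus
$\sum y_i\partial\zeta_i$ is a constant, as claimed.

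Any finitely many elements of $\tilde k$ are rational functions on a smooth
projective curve over $k$. If $R$ is square-free, $dr/\sqrt R$ has no poles
on this curve, because it is the pull-back of the holomorphic differential
of an elliptic curve.

\medskip\noindent{\bf Lemma 2.} {\it Let $R$ be square-free, and let $r$ be
a non-constant element of a tower.
\begin{enumerate}
\item[(a)] If $r\in k_j\setminus k_{j-1}$, then $r'/\sqrt R$ is not of the
form $y'+\sum c_i\zeta_i'/\zeta_i$ with $y,\zeta_i\in k_j$ and
$c_i\in\CC$.
\item[(b)] If $X$ is square-free and an element $x$ of the tower satisfies
\eqref{orbit}, then the period lattices of $dr/\sqrt R$ and $dx/\sqrt X$ are
commensurable.
\end{enumerate}}

For (a), suppose the contrary. Lemma~1 gives
$dr/\sqrt R=dy+\sum c_i\,d\zeta_i/\zeta_i$ over $k_{j-1}$, once the term in
$t_j$ is absorbed on the right. Replacing the $\zeta_i$ by products of their
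powers, we may take the $c_i$ linearly independent over $\mathbb{Q}$. All
residues vanish, so the $\zeta_i$ have no zeros or poles, and $d\zeta_i=0$.
Then $y$ has no poles, and $dy=0$. Hence $dr=0$, contrary to
$r\notin k_{j-1}$.

For (b), let $j$ be the least index with $r,x\in k_j$. By Lemma~1,
$dr/\sqrt R-dx/\sqrt X$ is a multiple of $dt_j$ or $dt_j/t_j$. It has no
poles, so it vanishes. By the choice of $j$, the two equal differentials are
nonzero. We thus have a curve with non-constant maps to both elliptic
curves, under which their differentials have the same pull-back. These data
are defined over a finitely generated field. That field can be embedded in
$\CC$ so that the coefficients of $R$ and $X$ are fixed. A non-constant map
of compact Riemann surfaces has an image of finite index in first homology.
The periods of the common pull-back therefore form a subgroup of finite
index in both lattices.

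\medskip\noindent{\bf Lemma 3.} {\it There are at most countably many real
pairs $(L,K)$ with $K>0$ for which $R$ and $X$ are square-free and the two
lattices are commensurable.}
\medskip

The lattice of a quartic is that of the $\wp$-function with the same
invariants \cite{WW}. From \eqref{R} and \eqref{X}, the invariants are
\begin{equation}\label{shift}
X:\ (g_2,\;g_3),\qquad R:\ \big(g_2,\;g_3-\tfrac14m^2K^2\big).
\end{equation}
So the lattices are different but have the same $g_2$. If they are
commensurable, the elementary divisor theorem provides bases
$(\omega_1,\omega_2)$ and $(d_1\omega_1,d_2\omega_2)$, with positive
rationals $(d_1,d_2)\neq(1,1)$.

The equation $g_2(d_1\omega_1,d_2\omega_2)=g_2(\omega_1,\omega_2)$ is
holomorphic in $\omega_2/\omega_1$, and it is not an identity. Indeed,
$g_2\to4\pi^4/(3\omega_1^4)$ as $\omega_2/\omega_1\to i\infty$, which would
force $d_1=1$, and by symmetry $d_2=1$. Hence $\omega_2/\omega_1$ lies in a
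countable set, and so does the pair of lattices up to a common scale.

Write $K=\lambda^3$ with $\lambda>0$. By \eqref{shift}, the scale-invariant
quantities $g_2/\lambda^4$ and $g_3/\lambda^6$ take countably many values.
By \eqref{inv}, $e=b/6$ satisfies $4e^3-g_2e+g_3=0$ and $a^2Q=3e^2-g_2$. So
$A_1=b/\lambda^2$ and $A_2=Q/\lambda^4$ take countably many values as well.
Finally, $b+K=2a(a-L)$ implies $(b+K)^2=4a^2(K-Q)$, that is,
\[
\lambda(A_1+\lambda)^2=4a^2(1-A_2\lambda).
\]
This cubic leaves finitely many $\lambda$ for each $(A_1,A_2)$. Then $K$ and
$b$ determine $L$, which proves the lemma.

\subsection{The generators of a cut}

A Liouvillian chart must have almost all its generators either degenerate or
in the countable set of Lemma~3. The topology of the sphere leaves only one
way to arrange this.

\medskip\noindent{\bf Lemma 4.} {\it If $Q$ does not vanish identically on a
smooth cut, then the cut has a point at which $R$ and $X$ are square-free
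and $(dL,dK)\neq0$.}
\medskip

The quartic $X$ is square-free exactly when $Q(b^2+4a^2Q)\neq0$, and
\begin{equation}\label{disc}
b^2+4a^2Q=K(K+4aL)=|\nabla F-a\xi|^2\,|\nabla F+a\xi|^2 .
\end{equation}
Let $W\subset S^2$ be the open set where both quartics are square-free. If
$(L,K)$ were constant on a component of $W$, that component would also be
closed, and hence the whole sphere. This is impossible, because the vector
field $\nabla F-a\xi$ must have a zero. So it suffices to show that
$W=\emptyset$ implies $Q\equiv0$.

Assume $W=\emptyset$. The one-form $\sin^2\theta\,d\phi$ dual to $\xi$ is
not closed on any open set, so \eqref{disc} is nonzero on a dense set. By
continuity $Q\,\delta\equiv0$, where $\delta$ is the discriminant of $R$.
For $Q=0$ we have $R=r[r^3+(a^2-L^2)r+2m(a-L)^2]$, and therefore
\begin{equation}\label{sqfree}
Q=0,\quad |L|<|a|\qquad\Longrightarrow\qquad\delta\neq0 .
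\end{equation}
Now
\begin{equation}\label{Qpolar}
Q=(\partial_\theta F)^2+\cot^2\theta\,L^2-a^2\cos^2\theta ,
\end{equation}
so off the equator $Q=0$ implies $|L|\le|a|\sin\theta<|a|$. Near such a zero
$\delta\neq0$, and hence $Q$ vanishes identically there. On each open
hemisphere we thus have an alternative: either $Q\equiv0$, or $Q$ has no
zero and $\delta\equiv0$ up to the boundary.

Let $N_*$ maximize $F$ on the equator. There $L=0$ and
$Q=(\partial_\theta F)^2\ge0$. If $Q(N_*)=0$, then $\delta(N_*)\neq0$ by
\eqref{sqfree}. Both hemispheres are then of the first kind, and $Q\equiv0$.

If $Q(N_*)>0$, then $Q>0$ on both open hemispheres. At a global maximum of
$F$, however, $Q=-a^2\cos^2\theta\le0$. That maximum must lie on the
equator, so $N_*$ is a global maximum too. This gives $Q(N_*)=0$, a
contradiction, and Lemma~4 is proved.

Suppose now that $Q\not\equiv0$ on one cut of the frame. The conclusion of
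Lemma~4 then holds on an open set of generators $(u,N)$. In this set the
level sets of $(L,K)$ have measure zero. By Lemmas~2(b) and~3, $r(s)$ and
$x(s)$ fail to be both Liouvillian on almost every generator of the set,
whatever $s$ is.

A Liouvillian chart therefore requires $Q\equiv0$ for all $u$. By
\eqref{Qpolar}, $Q$ is a quadratic polynomial in $u$ with leading
coefficient
$(\partial_\theta\kappa)^2+\cot^2\theta\,(\partial_\phi\kappa)^2$. This
vanishes identically only for $v=0$, and then $Q\equiv0$ is
Eq.~\eqref{exc}. We have proved Theorem~2 for all frames except those with
$v=0$ and \eqref{exc}, and in particular for every boosted black hole.

\subsection{The exceptional frames}

Let $v=0$ and let $f$ satisfy \eqref{exc}. On an open hemisphere we regard
$f$ as a function of $(N_1,N_2)$. Then \eqref{exc} is the plane eikonal
equation $f_{,1}^2+f_{,2}^2=a^2$. Define $\alpha_0$, $\sigma_0$ and
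$\omega>0$ by
\begin{equation}\label{init}
f_{,1}+if_{,2}=ae^{i\alpha_0},\qquad
\sigma_0+iL=-a(N_1+iN_2)e^{-i\alpha_0},\qquad \omega^2=a^2-L^2 .
\end{equation}
Note that $\omega^2-\sigma_0^2=a^2N_3^2>0$, and that $R$ is square-free by
\eqref{sqfree}. Put
\begin{equation}\label{T}
T=\cosh\omega\tau+\frac{\sigma_0}{\omega}\sinh\omega\tau,\qquad
\sigma=\frac{T_{,\tau}}{T},\qquad
\alpha=\alpha_0+\int_r^\infty\frac{a-L+ap}{\sqrt R}\,dr .
\end{equation}
The solution of \eqref{ham} and \eqref{data} is
\begin{equation}\label{excsol}
n_1+in_2=-\frac{\sigma+iL}{a}\,e^{i\alpha},\qquad x=\frac{N_3}{T},\qquad
\eta=a(\cos\alpha,\sin\alpha,0)+\sigma n .
\end{equation}
This is checked by substitution, using $\dot x=\sigma x$,
$\dot\sigma=-a^2x^2$, $\dot\alpha=L-a(1+p)$ and
$\sigma^2+L^2=a^2(1-x^2)$.

Insert \eqref{excsol} into \eqref{GBS}. The components and all their
derivatives are built from algebraic functions of $r$, their integrals, and
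exponentials of these integrals. The chart with $s=r$ is thus Liouvillian,
which completes (iii).

For (ii), note that $E=e^{\omega\tau}$ is algebraic over $\CC(x)$. If $r$
and $x$ were elementary in $s$, then $r'/\sqrt R=-E'/(\omega E)$ would have
an elementary integral. Take $j$ with $r\in k_j\setminus k_{j-1}$.
Liouville's theorem \cite{Ros72} states that an element of $k_j$ with an
integral in an elementary extension has the form
$y'+\sum c_i\zeta_i'/\zeta_i$, with $y,\zeta_i\in k_j$ and $c_i\in\CC$. This
contradicts Lemma~2(a).

For (i) we need the areal radius. Differentiating
$\Delta p^2+2Pp+(a-L)^2=0$ twice with respect to $L$ gives
$p_{,L}=(a-L+ap)/\sqrt R$ and $p_{,LL}=-r^4R^{-3/2}$. At fixed $r$,
therefore,
\begin{equation}
d\alpha=d\alpha_0-I\,dL,\qquad I=\int_r^\infty\frac{r^4\,dr}{R^{3/2}} .
\end{equation}
From \eqref{excsol}, again at fixed $r$,
\begin{equation}\label{area}
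dS(n)=\frac{dn_1\wedge dn_2}{x}
=-dx\wedge\Big(\frac{dL}{\sigma}+d\alpha\Big).
\end{equation}
Let $\partial_\parallel$ and $\partial_\perp$ be the unit derivatives in the
$(N_1,N_2)$-plane along the directions $e^{i\alpha_0}$ and
$ie^{i\alpha_0}$. The eikonal equation gives
$\partial_\parallel\alpha_0=0$. Set $h=\partial_\perp\alpha_0$ and
$\mu=1+h\sigma_0/a$. Then \eqref{init} and \eqref{T} yield
\[
\partial_\parallel L=0,\qquad \partial_\parallel\sigma_0=-a,\qquad
\partial_\perp L=-a\mu,\qquad
\partial_\parallel x=\frac{x\sigma}{aN_3^2}.
\]
Evaluating \eqref{area} on this pair of directions and dividing by the value
$1/N_3$ of $dS(N)$, we find $J$, and with it
\begin{equation}\label{excrho}
\rho^2=\frac{\sqrt R}{T}\Big[\mu\,(1-\sigma I)-\frac{h\sigma}{a}\Big].
\end{equation}
At the pole $\sigma_0=0$, so $\mu\neq0$ on an open set of generators. We
consider one of them.

Suppose that $r$ is Liouvillian in $s=\rho$, with
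$r\in k_j\setminus k_{j-1}$. Then $E'/E=-\omega r'/\sqrt R$ lies in $k_j$.
By Lemma~2(a), $E$ itself does not, so it is transcendental over $k_j$.
Equation~\eqref{excrho} gives
\[
\mu I=\frac{\mu}{\sigma}-\frac ha-\frac{s^2}{\sqrt R}\,\frac{T}{\sigma}.
\]
The right side is a rational function of $E$ over $k_j$. It is not constant,
since $T/\sigma$ has a pole at $E=0$ and $1/\sigma$ does not. On the other
hand, $I'\in k_j$, so Lemma~1 with $t=E$ gives $dI=c\,dE/E$. An exact
differential has no residues. Thus $c=0$ and $dI=0$, a contradiction.

If $s$ is affine, then $ds$ is proportional to
$\Sigma\,dr/\sqrt R=r^2dr/\sqrt R-d\sigma$. Hence
$\int r^2dr/\sqrt R=\sigma+c_1s+c_2$ with constants $c_1,c_2$. This is again
a non-constant rational function of $E$ whose derivative lies in $k_j$, and
the same contradiction follows. Theorem~2 is proved.

Exceptional frames do exist. The simplest is $f=aN_1$, a translation by the
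radius of the singular ring, perpendicular to the spin. Its cuts are
shear-free, and
\begin{equation}
\alpha_0=h=0,\qquad \sigma_0=-aN_1,\qquad L=-aN_2,\qquad
\rho^2=\frac{\sqrt R\,(1-\sigma I)}{T}.
\end{equation}
Equations~\eqref{GBS}, \eqref{T} and \eqref{excsol} then give a null form of
the Kerr metric that is explicit up to elliptic integrals in $r$. By
Theorem~1 it is regular on the axis. Further solutions of \eqref{exc} are
$f=a\,|(N_1,N_2)-Z|$, for any point $Z$ outside the closed unit disc.

The choice $Z=0$, that is $f=a\sin\theta$, has $L=0$ and $K=a^2$. These are
the geodesics of Fletcher and Lun \cite{FL}. It is also, up to sign and a
constant, the only axisymmetric solution of \eqref{exc} that is smooth away
from the poles, and it is conical at both poles. Their metric is therefore
explicit because $Q=0$, and the irregularity found in \cite{VB} cannot be
removed from a Liouvillian chart with axisymmetric cuts.

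Finally, the defect identified in \cite{GM} cannot be repaired by a better
choice of elementary functions. For $m>0$, $a\neq0$ and $v\neq0$, no finite
formula with elementary functions and quadratures represents the Kerr metric
in the null coordinates of the moving frame, for any supertranslation and
any radial coordinate. Formulas that also use inverse functions are not
excluded, and \eqref{closed}--\eqref{G} is such a formula.

\end{document}
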